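\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand\I{\mathcal{I}}
\newcommand\Tr{\mathcal{S}}
\newcommand\R{\mathbb{R}}
\newcommand\bG{\mathbf{\Gamma}}
\newcommand\bS{\mathbf{\Sigma}}
\newcommand\bP{\mathbf{\Pi}}
\newcommand\bD{\mathbf{\Delta}}
\newcommand\bd{\boldsymbol{\delta}}
\newcommand\rk{\mathrm{rk}}

\title{A Short Proof of Unreachability for $\bG_{2n+1,m}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Levinson proved from $AD$ that no sequence of distinct $\bG_{2n+1,m,k}$-sets has length $b_{2n+1,m,k+1}$. We give a simpler proof. The lower semicontinuity of a scale replaces the direct limits computed inside mice, and the chain condition of the extender algebra replaces Hjorth's reflection argument.
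\end{abstract}

\section{Introduction}

Our background theory is $ZF+AD+DC$. In this theory one can measure a pointclass by asking how long a wellordered sequence of distinct sets from it can be. The answer is known for the levels of the projective hierarchy. Levinson \cite{Le} took up the question for the finer hierarchy defined next. Let $s_m=(u_0,\dots,u_{m-1})$ list the first $m$ uniform indiscernibles. Formulas about mice are in the usual language of premice.

\begin{definition}
Let $n,k\geq 1$ and $m\geq 0$. A set $A\subseteq\R$ is in $\bG_{n,m,k}$ if for some real $a$ and some $\Sigma_k$-formula $\psi$,
\[
A=\{x\in\R : M_{n-1}(x,a)\models\psi(x,a,s_m)\}.
\]
Put $\bG_{n,m}=\bigcup_k\bG_{n,m,k}$ and $\bG_n=\bigcup_m\bG_{n,m}$.
\end{definition}

The bounds for these pointclasses come from direct limits of mice.

\begin{definition}
For $M=M_n(x)$, let $\delta_M$ be the least Woodin cardinal of $M$, and let $\pi_{M,\infty}$ map $M$ into the direct limit of its countable iterates. Put
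\[
\gamma^M_{m,k}=\sup(Hull^M_k(s_m)\cap\delta_M),\qquad
b_{n,m,k}=\sup_{x\in\R}\pi_{M_n(x),\infty}\big(\gamma^{M_n(x)}_{m,k}\big),
\]
and $b_{n,m}=\sup_k b_{n,m,k}$.
\end{definition}

Hjorth \cite{Hj01} showed $b_{1,m}=\aleph_{m+2}$, and Sargsyan \cite{Sa13} studied the higher levels. Let $\kappa^1_{2n+3}$ be the Suslin cardinal $\kappa$ for which the $\kappa$-Suslin sets are the $\bS^1_{2n+3}$ sets.

\begin{theorem}[Sargsyan]
\label{b}
For $k\geq 2$, $b_{2n+1,m,k}$ is a cardinal less than $\kappa^1_{2n+3}$.\footnote{The hulls in \cite{Sa13} differ slightly from those above. As noted in \cite[Section 1]{Le}, the arguments of \cite{Sa13}, in particular the proof of its Lemma 6.1, apply to the present definition.}
\end{theorem}

\begin{definition}
A cardinal $\lambda$ is $\bG$-reachable if there is an injection of $\lambda$ into the pointclass $\bG$, and $\bG$-unreachable if there is none.
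\end{definition}

The next theorem was conjectured by Kechris \cite{Ke}. Jackson \cite{Ja} proved its $\bD^1_{2n+2}$ version, Hjorth \cite{Hj96} the case $n=0$, and Sargsyan \cite{Sa21} the general case.

\begin{theorem}[Hjorth, Sargsyan]
\label{projective}
$\bd^1_{2n+2}$ is $\bS^1_{2n+2}$-unreachable.
\end{theorem}

Levinson, Neeman, and Sargsyan \cite{LNS} adapted the method to inductive-like pointclasses in $L(\R)$. A further adaptation gave the main theorem of \cite{Le}, which is our subject.

\begin{theorem}[Levinson]
\label{main}
For all $n,m\geq0$ and $k\geq1$, $b_{2n+1,m,k+1}$ is $\bG_{2n+1,m,k}$-unreachable.
\end{theorem}

Among its consequences are the optimal results that $\bd^1_{2n+3}$ is $\bG_{2n+1}$-unreachable and that $\aleph_{m+2}$ is $\bG_{1,m}$-unreachable. We prove it in the following form.

\begin{theorem}
\label{bound}
If $\lambda<\kappa^1_{2n+3}$ is a $\bG_{2n+1,m,k}$-reachable cardinal, then $\lambda<b_{2n+1,m,k+1}$.
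\end{theorem}

Theorem \ref{main} follows by taking $\lambda=b_{2n+1,m,k+1}$. This substitution is our only use of Theorem \ref{b}, which is also background for the proof in \cite{Le}.

We keep the outline of \cite{Le}, which descends from \cite{Hj96}, \cite{Sa21}, and \cite{LNS}. One finds a condition in the extender algebra of a mouse which forces the generic real to code the $\alpha$th set of the sequence. That set is then represented by a set of conditions, and the representation is sent into the direct limit. Two things must be shown, and we prove both differently.

First, some such condition must keep its index $\alpha$ under iteration. For this, \cite{Le} uses a second directed system, its approximations inside the mice of the first, the definability of its maps in generic extensions, and the existence of $\alpha$-stable mice. We instead index the sequence by a norm from a classical scale. Lower semicontinuity shows that iteration cannot lower the index of a condition (Lemma \ref{monotone}), and a minimal condition then keeps its index.

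Second, there must be few representations. In \cite{Le} they are cut off at a cardinal which is strong with respect to a theory. Hjorth's reflection argument, run in a larger mouse with the help of the $StrLe$ construction, shows that no information is lost. We do not cut them off. Distinct representations come from incompatible conditions, so the chain condition counts them (Lemma \ref{count}).

Conditions which fix the equivalence class of the generic real, and the use of antichains to count classes, go back to the work of Hjorth and Sargsyan on prewellorderings \cite{Hj01,Sa13}. The proof of Lemma \ref{monotone} is akin to Woodin's proof of condensation for the term relations of a self-justifying system (see \cite{SS}).

\section{Background and Notation}

We use \cite{Mo} for descriptive set theory and \cite{St10} for mice. Fix $n\in\omega$. Reals are elements of $\omega^\omega$, and $y\mapsto(y^1,y^2,y^3)$ is a recursive homeomorphism of $\R$ with $\R^3$.

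\subsubsection*{Scales}

A scale on $W\subseteq\R$ is a sequence of maps $\varphi_i:W\to Ord$ with the following property. Suppose $w_j\in W$, $w_j\to w$, and for each $i$ the sequence $\langle\varphi_i(w_j):j<\omega\rangle$ is eventually equal to some $\lambda_i$. Then $w\in W$ and $\varphi_i(w)\leq\lambda_i$ for all $i$. These inequalities are called lower semicontinuity. We always take the range of each norm $\varphi_i$ to be an ordinal.

By Martin \cite{Ma} and Neeman \cite{Ne}, $\bG_{2n+1}=\bigcup_l\Game^{2n+1}(\omega\cdot l\text{-}\bP^1_1)$; see \cite[Section 4]{Sa13}. This class is closed under continuous preimages and finite Boolean operations, and $\bP^1_{2n+2}\subseteq\bG_{2n+1}\subseteq\bD^1_{2n+3}$. Steel's scales on $\bS^1_1$ sets \cite{St83}, propagated by third periodicity \cite[6E]{Mo}, give:

\begin{fact}
\label{scale}
Every $\bP^1_{2n+2}$ set $W$ has a scale $\langle\varphi_i:i<\omega\rangle$ such that each relation $\{(w,w')\in W^2:\varphi_i(w)\leq\varphi_i(w')\}$ is in $\bG_{2n+1}$.
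\end{fact}

If $W$ is $\bP^1_{2n+2}$-complete, the ranges of these norms are unbounded in $\kappa^1_{2n+3}$. Otherwise $W$, and with it every $\bS^1_{2n+3}$ set, would be $\mu$-Suslin for some $\mu<\kappa^1_{2n+3}$.

\subsubsection*{Iterates and the Extender Algebra}

Given a real $x_0$, let $\I=\I(x_0)$ consist of the iterates of $M_{2n+1}(x_0)$ by countable iterations which follow its strategy and do not drop on the main branch. Below, ``iterate'' always has this meaning. For $M\in\I$, let $\delta_M$ be its least Woodin cardinal. Let $Q_M=M|\eta$, where $\eta$ is the successor in $M$ of its largest Woodin cardinal. Then $Q_M$ is countable and $M=L[Q_M]$. For the next fact see \cite{SW} or \cite[Section 1]{Sa21}.

\begin{fact}
Any two members of $\I$ have a common iterate. The iteration maps $\pi_{M,N}$ are elementary, commute, and fix the uniform indiscernibles. The direct limit $M_\infty$ of $\I$ is wellfounded.
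\end{fact}

We write $\pi_{M,\infty}:M\to M_\infty$ for the limit map. Let $Ea_M\subseteq M|\delta_M$ be the set of nonzero conditions in Woodin's extender algebra at $\delta_M$ for adding a real, and let $ea$ name that real. Conditions are infinitary formulas. A real $y$ is \emph{$M$-generic} if $\{p\in Ea_M:y\models p\}$ is a generic filter over $M$. A pair $(y,z)$ is $M$-generic if $y$ and $z$ are mutually generic for $Ea_M$. Since $Q_M$ is countable, every condition is satisfied by an $M$-generic real, and this real can be chosen generic over finitely many given extensions $M[y]$.

\begin{fact}[Woodin; see {\cite[Section 7.2]{St10}}]
\label{ea}
For $M\in\I$, $Ea_M$ is $\delta_M$-c.c.\ in $M$, and every real is $N$-generic for some iterate $N$ of $M$.
\end{fact}

\subsubsection*{Definability in Generic Extensions}

An extension of $M$ by $Ea_M$ or its square still has $2n$ Woodin cardinals above $\delta_M$, so it can build its own version of $M_{2n}(z)$.

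\begin{fact}[{\cite[Sections 11--12]{MS}, \cite{St95}}]
\label{inner}
Let $M\in\I$, let $g$ be an $M$-generic real or pair, and let $z\in\R\cap M[g]$. There is a $z$-premouse $K\in Q_M[g]$, uniformly definable from $z$ over $(Q_M[g],Q_M)$, such that $L[K]$ and $M_{2n}(z)$ satisfy the same statements about $z$ and the uniform indiscernibles.
\end{fact}

For $n=0$, $L[K]$ is $L[z]$. For $n>0$, run the fully backgrounded construction over $z$ up to the largest Woodin cardinal, with critical points above $\delta_M$. Then $K$ is its output, unless it reaches $M_{2n}^\#(z)$, in which case $K$ is that mouse cut at its largest Woodin cardinal. The theories agree because $L[K]$ and $M_{2n}(z)$ compare to a common model by countable iterations.

Call $R\subseteq\R^2$ \emph{captured} if there are a formula $\phi$ and $l\in\omega$ such that for all $M\in\I$ and all $M$-generic pairs $(y,z)$,
\[
R(y,z)\iff M[y,z]\models\phi(y,z,Q_M,s_l).
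\]
Captured subsets of $\R$ are defined likewise. Let $R^M$ be the set of $(p,q)\in Ea_M\times Ea_M$ which force $\phi$ of the generic pair. Then
\[
R^M\in M\quad\text{and}\quad\pi_{M,N}(R^M)=R^N.
\]
Also, $(p,q)\in R^M$ if and only if $R(y,z)$ holds for all $M$-generic pairs with $y\models p$ and $z\models q$.

By Fact \ref{inner}, a $\bG_{2n+1}$ relation is captured if its real parameter is recursive in $x_0$. Moreover, the translation preserves complexity: for $k\geq1$, a $\Sigma_k$ statement about $z$ and $s_l$ in $M_{2n}(z)$ becomes a $\Sigma_k$ statement about $z$, $s_l$, and $Q_M$ in $M[g]$. Indeed, $K$ is defined over a set, and relativizing to the transitive class $L[K]$, which is $\Sigma_1$ in $K$, takes $\Sigma_k$-formulas to $\Sigma_k$-formulas.

\section{The Proof}

We now prove Theorem \ref{bound}. Let $\lambda<\kappa^1_{2n+3}$ be a cardinal, and let $\langle A_\alpha:\alpha<\lambda\rangle$ be a sequence of distinct $\bG_{2n+1,m,k}$-sets. Let $\psi$ be a universal $\Sigma_k$-formula. For a real $c=\langle e\rangle^\frown a$ put
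\[
U_c=\{x:M_{2n}(x,a)\models\psi(e,x,a,s_m)\},
\]
so each $A_\alpha$ is of the form $U_c$.

Take a scale as in Fact \ref{scale} on a complete $\bP^1_{2n+2}$ set $W$. Reorder the norms so that the range of $\varphi_0$ includes $\lambda$. The coding lemma \cite[7D.5]{Mo}, applied to $\varphi_0$, gives a $\bS^1_{2n+3}$ choice set for $\alpha\mapsto\{c:U_c=A_\alpha\}$. Writing it as a projection, we get a $\bP^1_{2n+2}$ set $D\subseteq\R$ such that
\begin{enumerate}
\item if $y\in D$, then $y^1\in W$, $\varphi_0(y^1)<\lambda$, and $U_{y^2}=A_{\varphi_0(y^1)}$;
\item for each $\alpha<\lambda$ there is $y\in D$ with $\varphi_0(y^1)=\alpha$.
\end{enumerate}
For $y\in D$ write $|y|_i=\varphi_i(y^1)$. Let
\[
R_i=\{(y,z)\in D^2:|y|_i\leq|z|_i\},\qquad X=\{(y,x):x\in U_{y^2}\}.
\]
The sets $D$ and $R_i$ are in $\bG_{2n+1}$. Fix $x_0$ computing a real parameter for each of them, and let $\I=\I(x_0)$. Then $D$, $X$, and all the $R_i$ are captured.

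\begin{definition}
Let $M\in\I$ and $p\in Ea_M$. Say $p$ pins $\varphi_i$ if the $M$-generic reals $y\models p$ all lie in $D$ and all have the same value $|y|_i$. Say $p$ is good if it pins $\varphi_0$. In that case $|p|^M$ denotes the common value of $|y|_0$, and $p$ is $\alpha$-good if $|p|^M=\alpha$.
\end{definition}

Note that
\[
p\text{ pins }\varphi_i\iff(p,p)\in R_i^M.
\]
The forward direction is clear. For the converse, given $M$-generic $y,y'\models p$, choose $z\models p$ generic over both $M[y]$ and $M[y']$. Then $R_i$ holds of $(y,z)$, $(z,y)$, $(y',z)$, and $(z,y')$, so $|y|_i=|z|_i=|y'|_i$.

Thus the set of conditions pinning $\varphi_i$ belongs to $M$, and iteration maps preserve pinning. The ordinal $|p|^M$, however, is computed in $V$, and iteration may change it.

\begin{lemma}
\label{pin}
If $y\in D$ is $M$-generic and $i\in\omega$, then $y$ satisfies a condition which pins $\varphi_i$.
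\end{lemma}
\begin{proof}
As $D$ is captured, $y$ satisfies a condition $r$ all of whose $M$-generic reals are in $D$. It suffices to show that the conditions pinning $\varphi_i$ are dense below $r$. Given $q\leq r$, choose an $M$-generic $y_0\models q$ with $|y_0|_i$ least. Then $R_i(y_0,z)$ holds for every $z\models q$ generic over $M[y_0]$, so $q$ forces this over $M[y_0]$. By the forcing theorem, there is $p\leq q$ with $y_0\models p$ and $(p,q)\in R_i^M$. Hence $(p,p)\in R_i^M$.
\end{proof}

\begin{lemma}
\label{monotone}
If $p\in Ea_M$ is good and $N$ is an iterate of $M$, then $|p|^M\leq|\pi_{M,N}(p)|^N$.
\end{lemma}
\begin{proof}
Let $\pi=\pi_{M,N}$, and fix an $M$-generic $y\models p$. By Lemma \ref{pin} there are conditions $p\geq p_0\geq p_1\geq\cdots$, all satisfied by $y$, such that $p_j$ pins $\varphi_j$ and forces that $ea$ extends $y{\upharpoonright}j$. In $N$, the condition $\pi(p_j)$ has the same two properties. For each $j$ choose an $N$-generic $y_j\models\pi(p_j)$.

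Then $y_j\in D$ and $y_j\to y$. For $j\geq i$ we have $y_j\models\pi(p_i)$, so $|y_j|_i$ is constant for $j\geq i$. For $i=0$ the constant is $|\pi(p)|^N$. Lower semicontinuity, applied to $y_j^1\to y^1$, gives $|p|^M=|y|_0\leq|\pi(p)|^N$.
\end{proof}

\begin{definition}
Let $M\in\I$ and $p\in Ea_M$. The pair $(M,p)$ is $\alpha$-stable if $\pi_{M,N}(p)$ is $\alpha$-good for every iterate $N$ of $M$, including $M$ itself.
\end{definition}

\begin{lemma}
\label{stable}
For each $\alpha<\lambda$ there is an $\alpha$-stable pair.
\end{lemma}
\begin{proof}
Every member of $\I$ has an iterate with an $\alpha$-good condition: make some $y\in D$ with $|y|_0=\alpha$ generic, and apply Lemma \ref{pin}.

For good $p,q\in Ea_M$, we have $|p|^M\leq|q|^M$ if and only if $(p,q)\in R_0^M$. So this prewellordering of the good conditions is in $M$. Its rank function $\rk^M$ is therefore in $M$, and $\pi_{M,N}(\rk^M)=\rk^N$. Among all $(M,p)$ with $p$ an $\alpha$-good condition of $M$, choose one minimizing $\pi_{M,\infty}(\rk^M(p))$.

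Let $N$ be an iterate of $M$, and let $P$ be an iterate of $N$ with an $\alpha$-good condition $q$. By minimality, $\rk^P(\pi_{M,P}(p))\leq\rk^P(q)$. Together with Lemma \ref{monotone}, this gives
\[
\alpha=|p|^M\leq|\pi_{M,N}(p)|^N\leq|\pi_{M,P}(p)|^P\leq|q|^P=\alpha.\qedhere
\]
\end{proof}

\begin{definition}
The trace of $p\in Ea_M$ is $T^M(p)=\{q:(p,q)\in X^M\}$. Say $p$ is steady if $T^M(p')=T^M(p)$ for all $p'\leq p$. Let $\Tr^M\in M$ be the set of traces of steady conditions, and let $\theta_M$ be its cardinality in $M$.
\end{definition}

This definition mentions neither $D$ nor the scale. That is why the extra indiscernibles needed to capture the norms do not affect the bound in Lemma \ref{count}.

\begin{lemma}
\label{trace}
Let $p\in Ea_M$ be $\alpha$-good.
\begin{enumerate}[a)]
\item $T^M(p)$ depends only on $M$ and $\alpha$, and $p$ is steady.
\item An $M$-generic real is in $A_\alpha$ if and only if it satisfies a member of $T^M(p)$.
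\end{enumerate}
\end{lemma}
\begin{proof}
Every $M$-generic $x$ belongs to an $M$-generic pair $(y,x)$ with $y\models p$. For any such pair $U_{y^2}=A_\alpha$, so $X(y,x)$ holds just when $x\in A_\alpha$. Therefore
\[
T^M(p)=\{q:\text{every $M$-generic }x\models q\text{ is in }A_\alpha\}.
\]
Extensions of $p$ are also $\alpha$-good, so this proves a). It also proves the ``if'' direction of b). Conversely, let $x\in A_\alpha$ be $M$-generic, and take $y$ as above. By the forcing theorem there is $(p',q)\in X^M$ with $p'\leq p$ and $x\models q$. Then $q\in T^M(p')=T^M(p)$.
\end{proof}

\begin{lemma}
\label{count}
For $M=M_{2n+1}(x_0)$, we have $\theta_M<\gamma^M_{m,k+1}$.
\end{lemma}
\begin{proof}
Compatible steady conditions have the same trace. So choosing in $M$ one steady condition for each member of $\Tr^M$ yields an antichain, and $\theta_M<\delta_M$ by Fact \ref{ea}. It remains to check that $\theta_M$ is $\Sigma_{k+1}$-definable in $M$ from $s_m$, since then $\theta_M+1\in Hull^M_{k+1}(s_m)\cap\delta_M$.

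$Q_M$ is the unique level of $M$ whose height is a cardinal of $M$ and which satisfies ``the largest cardinal is the $(2n+1)$st Woodin cardinal.'' This definition is $\Sigma_2$, hence $\Sigma_{k+1}$.

The relation $X$ is captured by a $\Sigma_k$-formula with parameters $Q_M$ and $s_m$, and the forcing relation for a $\Sigma_k$-formula is $\Sigma_k$. So membership in $X^M$ is $\Sigma_k$ over $M$ in these parameters. Since $M$ satisfies collection, bounded quantifiers do not raise complexity. Hence ``$Y=X^M$'' is the conjunction of a $\Sigma_k$-formula and a $\Pi_k$-formula in $Y$, $Q_M$, and $s_m$.

Thus the pair $(Q_M,X^M)$ is $\Sigma_{k+1}$-definable from $s_m$. So is $\theta_M$, which is definable from $X^M$ over the set $Q_M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
Let $\Tr^\infty=\pi_{M,\infty}(\Tr^M)$ and $\theta_\infty=\pi_{M,\infty}(\theta_M)$, which do not depend on $M\in\I$. For $\alpha<\lambda$ put
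\[
S_\alpha=\pi_{M,\infty}(T^M(p)),\quad\text{where $(M,p)$ is $\alpha$-stable.}
\]
Such a pair exists by Lemma \ref{stable}. Any two of them yield $\alpha$-good conditions in a common iterate. So by Lemma \ref{trace}a), $S_\alpha$ is independent of the pair and belongs to $\Tr^\infty$.

Suppose $\alpha\neq\beta$, and pick $x\in A_\alpha\triangle A_\beta$. Move an $\alpha$-stable pair and a $\beta$-stable pair to a common iterate, and iterate further to make $x$ generic. Call the resulting mouse $N$ and the resulting conditions $p$ and $p'$. They are still $\alpha$-good and $\beta$-good, respectively. By Lemma \ref{trace}b), exactly one of $T^N(p)$ and $T^N(p')$ has a member satisfied by $x$. Hence
\[
S_\alpha=\pi_{N,\infty}(T^N(p))\neq\pi_{N,\infty}(T^N(p'))=S_\beta.
\]

So $\lambda$ injects into $\Tr^\infty$, which is in bijection with $\theta_\infty$. As $\lambda$ is a cardinal, Lemma \ref{count} gives
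\[
\lambda\leq\theta_\infty<\pi_{M_{2n+1}(x_0),\infty}\big(\gamma^{M_{2n+1}(x_0)}_{m,k+1}\big)\leq b_{2n+1,m,k+1}.\qedhere
\]
\end{proof}

\section{Open Problems}

The chain condition bounds $\theta_M$ by a definable ordinal, but it does not compare $\theta_M$ with the least cardinal strong up to $\delta_M$. So for $n>0$ our argument does not by itself remove reflection from the proof of Theorem \ref{projective}. It would do so given the following conjecture from \cite{Sa13}.

\begin{conjecture}[Sargsyan]
$b_{2n+1,0}=\bd^1_{2n+2}$ for every $n$.
\end{conjecture}

Levinson \cite{Le} conjectures that $\aleph_{\omega+1}$ is unreachable for every pointclass strictly below $\bD^1_3$ in the Wadge order. Our proof needs a captured universal set, and it does not settle this conjecture beyond $\bG_1$.

\end{document}
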